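\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ev}{ev}

\title[Fano Varieties with Equal Quantum Periods]{On the Picard Numbers of Fano Varieties with Equal Quantum Periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The quantum period of a Fano variety with $\QQ$-factorial terminal singularities has been conjectured to determine the variety up to deformation. We show that it does not determine the second Betti number, even when the Hilbert series is also given and the smooth locus is simply connected. Our examples are Gorenstein and have terminal quotient singularities. They are Geometric Invariant Theory quotients by two non-isomorphic groups with the same dimension datum. The corresponding question about the Betti numbers of non-singular Fano varieties is left open.
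\end{abstract}

\maketitle

\section{Introduction}

The approach to Fano classification through Mirror Symmetry tells varieties apart by their quantum periods~\cite{CCGGK,CKPT}. Let $X$ be a complex Fano variety with terminal quotient singularities, regarded as an orbifold. Its \emph{quantum period} is
\[
G_X(t) = 1 + \sum_{\beta \neq 0} \big\langle [\mathrm{pt}]\, \psi^{-K_X \cdot \beta - 2} \big\rangle_{0,1,\beta}\; t^{-K_X \cdot \beta},
\]
where the brackets are genus-zero Gromov--Witten invariants and $[\mathrm{pt}]$ is the class of a smooth point. Multiplying the coefficient of $t^k$ by $k!$ gives the regularized quantum period, which carries the same information. This series separates the $105$ families of smooth Fano threefolds~\cite{CCGK}, and it has been conjectured to be a complete deformation invariant of $\QQ$-factorial terminal Fano varieties; see for example~\cite{CKV}.

One caveat is needed. Rational curves with no orbifold points lift to \'etale covers, so a terminal quotient of $X$ by a finite group acting freely in codimension one has the same quantum period as~$X$. Such a quotient has smaller anticanonical degree, and its smooth locus is not simply connected. Once these quotients are excluded, the conjecture predicts in particular that the quantum period determines the Picard number.

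We show that it does not. For each odd $N \geq 11$ we construct Gorenstein Fano varieties $X_1$ and $X_2$ of dimension $4N+5$, with terminal quotient singularities and simply connected smooth loci, such that
\begin{align*}
G_{X_1} &= G_{X_2}, & h^0(X_1,-kK_{X_1}) &= h^0(X_2,-kK_{X_2}) \quad \text{for all $k \geq 0$,}
\end{align*}
but $b_2(X_1) = 7$ and $b_2(X_2) = 6$. This is Theorem~\ref{thm:main}. Taking products, one quantum period can be shared by arbitrarily many Fano varieties with pairwise different Picard numbers. The construction produces orbifolds, and we do not know whether two Fano \emph{manifolds} with the same quantum period can have different Betti numbers.

The main ingredient is the pair of subgroups $\GL_3$ and $\SL_2 \times \SO_4$ of $\SL_6$. An--Yu--Yu~\cite{AYY} discovered that these have the same dimension datum in the sense of Larsen--Pink~\cite{LP}: their spaces of invariants in any representation of $\SL_6$ have equal dimension. They used this, together with Sutton's extension~\cite{Sutton} of Sunada's method, to construct isospectral homogeneous spaces. We use the two groups to form projective quotients. The first group has a non-trivial character and the second does not, which accounts for the difference in Picard numbers. The quantum period, on the other hand, is given by an Abelian/non-Abelian formula in the style of~\cite{BCFK,Webb}, and this formula cannot tell the two groups apart.

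In \S\ref{sec:background} we describe the two groups and establish the formula that we need. We construct $X_1$ and $X_2$ in \S\ref{sec:construction}, and compare their quantum periods and Hilbert series in \S\ref{sec:main}.

\section{Dimension Data and Quantum Periods}
\label{sec:background}

\subsection{Two subgroups of $\SL_6$}

Let $E = \CC^6$ have basis $e_{\pm 1}$, $e_{\pm 2}$, $e_{\pm 3}$, and put $E_j = \langle e_j, e_{-j}\rangle$. Let $T \subset \SL(E)$ be the three-dimensional torus that acts on $e_{\pm j}$ with weight $\pm y_j$. Define:
\begin{itemize}
\item $H_1 = \GL(U)$, where $U = \langle e_1,e_2,e_3\rangle$ and $E = U \oplus U^*$;
\item $H_2 = \SL(E_1) \times \SO(E_2 \oplus E_3)$, where the quadratic form pairs $e_j$ with $e_{-j}$.
\end{itemize}
Both are connected reductive subgroups of $\SL(E)$ of dimension~$9$. Both have maximal torus $T$, and both contain $-1$. Their Weyl groups have orders $6$ and $8$. The products of their positive roots are
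\begin{align*}
\Delta_1 &= (y_1-y_2)(y_1-y_3)(y_2-y_3), & \Delta_2 &= 2y_1(y_2-y_3)(y_2+y_3),
\end{align*}
and the sums of their positive roots are
\begin{align} \label{eq:rho}
2\rho_1 &= 2(y_1-y_3), & 2\rho_2 &= 2(y_1+y_2).
\end{align}
Let $\Sigma$ be the group of signed permutations of $y_1,y_2,y_3$. It contains both Weyl groups. Since $\Sigma$ permutes the weights of $E$, it fixes the restriction to $T$ of the character of any representation of $\SL(E)$.

For real homogeneous polynomials $P$ and $Q$ of the same degree, write $(P,Q)$ for the number $P(\partial)Q$. This is a positive-definite inner product.

\begin{lemma} \label{lem:Schur}
Let $B$ be a $\Sigma$-invariant bilinear form on the space of cubic forms in $y_1,y_2,y_3$. Then
\[
\frac{B(\Delta_1,\Delta_1)}{(\Delta_1,\Delta_1)} = \frac{B(\Delta_2,\Delta_2)}{(\Delta_2,\Delta_2)}.
\]
\end{lemma}

\begin{proof}
Let $M$ be the span of
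\begin{align*}
p_1 &= y_1(y_2^2-y_3^2), & p_2 &= y_2(y_3^2-y_1^2), & p_3 &= y_3(y_1^2-y_2^2).
\end{align*}
The subgroup of sign changes acts on the lines $\CC p_j$ by three distinct characters, and $\Sigma$ permutes these lines transitively. So $M$ is an irreducible complex representation of $\Sigma$; it is one of those constructed by Macdonald~\cite{Macdonald}. By Schur's lemma, the restriction of $B$ to $M$ is a multiple of the invariant form $(\cdot,\cdot)$. Both $\Delta_1 = -(p_1+p_2+p_3)$ and $\Delta_2 = 2p_1$ lie in $M$.
\end{proof}

The next statement is the smallest case of the construction in~\cite{AYY}. We include the short proof.

\begin{lemma}[An--Yu--Yu] \label{lem:dimension}
Let $R_i$ be a finite-dimensional representation of $H_i$, for $i=1,2$. Suppose that $R_1$ and $R_2$ have the same character $\chi$ on $T$, and that $\chi$ is $\Sigma$-invariant. Then $\dim R_1^{H_1} = \dim R_2^{H_2}$.
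\end{lemma}

\begin{proof}
Put $s_j = e^{y_j} - e^{-y_j}$ and $c_j = e^{y_j} + e^{-y_j}$. Let $\eta_1 = s_1(c_2-c_3)$, and let $\eta_2$, $\eta_3$ be its cyclic permutations. Up to sign, the Weyl denominator of $H_1$ is $\frac12(\eta_1+\eta_2+\eta_3)$ and that of $H_2$ is $\eta_1$. Consider the integrals $\int \chi\, \eta_j \overline{\eta_k}$ over the compact torus. Invariance under sign changes shows that they vanish for $j \neq k$, and invariance under permutations shows that they have a common value $A$ for $j=k$. The Weyl integration formula gives $\dim R_1^{H_1} = \frac16 \cdot \frac34 A = \frac18 A = \dim R_2^{H_2}$.
\end{proof}

\noindent\textbf{Example.} The $H_1$-invariant functions on $E^4$ form the coordinate ring of the hypersurface of singular $4 \times 4$ matrices. The $H_2$-invariant functions are generated by the entries of a skew matrix $a$, the entries of a symmetric matrix $s$, and one further element $w$, subject to $\operatorname{Pf} a = 0$ and $w^2 = \det s$. If matrix entries have degree one, then both rings have Hilbert series $(1-t^4)/(1-t)^{16}$.

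\subsection{The quantum period of a quotient}
\label{sec:formula}

Let $G$ be a connected reductive group. Fix a maximal torus, with Lie algebra $\mathfrak{t}$, cocharacter lattice $\Lambda \subset \mathfrak{t}$, and Weyl group $W$. Write $\Delta$ for the product of the positive roots, and $2\rho$ for their sum. Let $V$ be a representation of $G$. Sums and products over $w$ will run over the weights of $V$, with multiplicity.

Suppose that $q_1,\ldots,q_m$ are polynomials on $V$ with $q_j(gv) = \chi_j(g)q_j(v)$ for characters $\chi_j$ of $G$, and that they cut out a variety $Y \subset V$ of codimension~$m$. We take stability with respect to the character
\[
\theta = \sum_w w - \sum_{j=1}^m \chi_j .
\]
For $d \in \Lambda$, let $V_d$ be the sum of the weight spaces with $w \cdot d \geq 0$. Call $d$ \emph{effective} if $V_d$ meets $Y^{ss}$. We assume the following.
\begin{itemize}
\item[(A)] $Y^{ss} = Y^s$ is smooth and non-empty, and the stack $\cX = [Y^{ss}/G]$ has projective coarse space $X$.
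\item[(B)] Each non-trivial element of a stabilizer of $\cX$ acts on the tangent space with age greater than~$1$.
\item[(C)] $\theta \cdot d$ is even for all $d \in \Lambda$.
\item[(D)] $\chi_j \cdot d \geq 0$ for all $j$ and all effective $d$.
\end{itemize}
By adjunction, $\theta$ induces $-K_\cX$. So by the Reid--Tai criterion~\cite{Reid}, $X$ is a terminal Fano variety and $\cX$ is its associated orbifold.

If $v \in V_d$ is stable, then $\theta$ lies in the interior of the cone spanned by the weights that occur in $v$, and all of these weights are non-negative on $d$. It follows that $\theta \cdot d > 0$ for effective $d \neq 0$, and that only finitely many effective $d$ have a given value of $\theta \cdot d$. For $u \in \mathfrak{t}$, set
\[
\Phi(u) = \frac{\prod_{j=1}^m \Gamma(1+\chi_j \cdot u)}{\prod_w \Gamma(1+w \cdot u)}.
\]

\begin{proposition} \label{prop:formula}
Assume \textup{(A)--(D)}, and let $g_k$ be the coefficient of $t^k$ in $G_X(t)$. Let $D$ be a finite $W$-invariant subset of
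\[
\{ d \in \Lambda : \theta \cdot d = k \text{ and } \chi_j \cdot d \geq 0 \text{ for all } j \}
\]
that contains every effective $d$ with $\theta \cdot d = k$. Then the Taylor expansion at $u=0$ of
\[
\sum_{d \in D} (-1)^{2\rho \cdot d}\, \Delta(u+d)\, \Phi(u+d)
\]
is $g_k \Delta(u)$ plus terms of higher degree.
\end{proposition}

This is a form of Webb's formula for quasimap $I$-functions~\cite{Webb}, and the argument below follows the localization computation there. We give it because in our examples the maximal torus has strictly semistable points, so we need to avoid any use of the Abelian quotient.

\begin{proof}
We use the small $I$-function $I(q,z)$ of orbifold quasimap theory~\cite{CCK}. Zhou's wall-crossing theorem~\cite{Zhou} applies to any affine local complete intersection $Y$ that satisfies~(A). In genus zero it states that $I(q,z)$ is the $J$-function of $\cX$ evaluated at $\mu(q,-z)$, where $\mu(q,z)$ is the part of $zI(q,z)-z$ that involves non-negative powers of~$z$.

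The series $I$ is homogeneous of degree zero, where $z$ has degree~$1$, a Novikov variable has its $\theta$-degree, and a cohomology class has its age-shifted complex degree. Apart from the leading term $1$, each term in the untwisted sector has $\theta$-degree at least $2$, by~(C). Each term in a twisted sector has positive $\theta$-degree and, by~(B), age greater than~$1$. Thus $\mu=0$, and $I$ is the small $J$-function at the origin. So $g_k$ is the coefficient of the unit class in the part of $I(q,1)$ of $\theta$-degree~$k$.

The untwisted part of $I$ is a sum of terms $\ev_*\big([F]^\vir/e(N^\vir)\big)$. Here $F$ runs over the loci of $\CC^\times$-fixed quasimaps $\PP^1 \to [Y/G]$ with no base point away from~$0$, and $\ev$ is evaluation at~$\infty$. Such a quasimap has the form $\zeta \mapsto \zeta^d v$, where $d \in \Lambda$ is unique up to $W$ and $v \in V_d \cap Y^{ss}$. The locus corresponding to $d$ is
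\[
F_d = [(V_d \cap Y^{ss})/P_d],
\]
where $P_d$ is the parabolic subgroup whose roots $\alpha$ satisfy $\alpha \cdot d \geq 0$.

The virtual tangent space at such a quasimap is the cohomology over $\PP^1$ of the virtual bundle associated with $V - \mathfrak{g} - \bigoplus_j \chi_j$. A weight $\xi$ contributes the weights $\xi+lz$ with $0 \leq l \leq \xi \cdot d$ to $H^0$, and those with $\xi \cdot d < l < 0$ to $H^1$. Suppose that $d \in D$. Since $\chi_j \cdot d \geq 0$, the fixed part is $V_d - \operatorname{Lie} P_d - \bigoplus_j \chi_j$. Thus $[F_d]^\vir$ is the localized Euler class of the section $(q_1,\ldots,q_m)$ on the smooth stack $[V_d/P_d]$, restricted to the semistable locus. In other words it is the refined pullback of $[V_d/P_d]$ along $\cX \to [V/G]$.

The map $[V_d/P_d] \to [V/G]$ is proper, and refined pullback commutes with proper pushforward. So the contribution of $F_d$ is the restriction to $\cX$ of a pushforward along $G \times^{P_d} V_d \to V$. This pushforward lies in the completion of $H^*_G(V) = \CC[\mathfrak{t}]^W$, and can be computed by localization on $G/P_d$. The fixed points correspond to the elements $d'$ of the orbit $Wd$, and each contributes $1/e(N^\vir)$ multiplied by $\prod_{w \cdot d'<0} w \big/ \prod_{\alpha \cdot d'<0} \alpha$. At $z=1$ the pushforward is therefore
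\begin{equation} \label{eq:orbit}
\sum_{d' \in Wd} \frac{\prod_\alpha [\alpha]_{d'} \prod_j [\chi_j]_{d'}}{\prod_w [w]_{d'}},
\qquad \text{where} \qquad
[\xi]_{d'} = \frac{\Gamma(1+\xi \cdot (u+d'))}{\Gamma(1+\xi \cdot u)}
\end{equation}
and $\alpha$ runs over all roots. In particular \eqref{eq:orbit} is regular at $u=0$, and its value there is the coefficient of the unit class in the contribution of $F_d$. If $d \in D$ is not effective, then $F_d$ is empty and the same argument shows that this value is zero.

Finally,
\[
[\alpha]_d\, [-\alpha]_d = (-1)^{\alpha \cdot d}\, \frac{\alpha \cdot (u+d)}{\alpha \cdot u}.
\]
Summing \eqref{eq:orbit} over the orbits in $D$, we find that
\[
\sum_{d \in D} (-1)^{2\rho \cdot d}\, \frac{\Delta(u+d)\, \Phi(u+d)}{\Delta(u)\, \Phi(u)}
\]
is regular at $u=0$, with value $g_k$. The result follows because $\Phi(0)=1$.
\end{proof}

\section{Constructing the Fano Varieties}
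\label{sec:construction}

Fix an odd integer $N \geq 11$, and let $i \in \{1,2\}$. The action of $H_i$ on $\PP(E^N)$ has strictly semistable points. We will remove some of them by intersecting with invariant quadrics, and the rest by adding a flag in $E$.

\subsection{An intersection of quadrics}

Let $\cN_i \subset E^N$ be the null cone for $H_i$. By the first fundamental theorem of invariant theory~\cite{Weyl}, the ring of invariants is generated by quadrics together with, for $i=2$, certain $4 \times 4$ determinants whose squares are polynomials in the quadrics. So $\cN_i$ is the common zero locus of the invariant quadrics. By the Hilbert--Mumford criterion, $\cN_i$ is the union of the $H_i$-translates of the eight subspaces
\begin{equation} \label{eq:null}
\langle e_{\epsilon_1}, e_{2\epsilon_2}, e_{3\epsilon_3} \rangle^N, \qquad \epsilon \in \{\pm 1\}^3 .
\end{equation}
Each of these is preserved by a Borel subgroup, so $\dim \cN_i \leq 3N+3$.

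Let $S \subset E^N$ be the set of $N$-tuples that do not span $E$. It contains $\cN_i$ and has dimension $5N+5$. Choose $2N$ general $H_i$-invariant quadrics, and let $C_i \subset E^N$ be the subscheme that they define. Bertini's theorem, applied away from $\cN_i$, gives:
\begin{enumerate}
\item $C_i \setminus \cN_i$ is smooth of dimension $4N$;
\item $\dim (C_i \cap S) \leq 3N+5$;
\item $C_i \cap E_j^N \subset \cN_i$ for $j=1,2,3$, because $\PP(E_j^N)$ has dimension $2N-1$.
\end{enumerate}
Thus $C_i$ is a complete intersection of dimension $4N$. It is smooth away from $C_i \cap S$, which has codimension at least $N-5 \geq 6$. So the cone $C_i$ is a normal variety. It is factorial, by Grothendieck's theorem that a complete intersection which is regular in codimension three is locally factorial~\cite[Expos\'e~XI]{SGA2}.

\subsection{The quotient}

Let $\mathrm{Fl}$ be the $15$-dimensional variety of complete flags in $E$, and set
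\begin{align*}
Z_i &= \mathrm{Fl} \times \PP(C_i), & L &= \cO(-K_{\mathrm{Fl}}) \boxtimes \cO(2N).
\end{align*}
Then $L$ is the anticanonical bundle of $Z_i$. Give it the linearization induced from $\SL(E)$, and define
\begin{align*}
\cX_i &= \big[Z_i^{ss}/(H_i/{\pm 1})\big], & X_i &= Z_i /\!\!/_L\, H_i .
\end{align*}

Let $\lambda = (\lambda_1,\lambda_2,\lambda_3)$ be a cocharacter of $T$, and put $|\lambda| = \max_j |\lambda_j|$. The lowest weight of $\lambda$ on a vector that represents the point $(f,[v]) \in Z_i$ in the embedding given by $L$ is
\begin{equation} \label{eq:weight}
\sum_{a=1}^6 (7-2a)\, \lambda^{(a)} + 2N \ell(v).
\end{equation}
Here $\ell(v)$ is the lowest weight that occurs in $v$, and $\lambda^{(1)},\ldots,\lambda^{(6)}$ is an ordering, which depends on the flag $f$, of the six numbers $\pm \lambda_j$. The first term has absolute value at most $18|\lambda|$, and $2N > 18$.

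\begin{lemma} \label{lem:stability}
Let $p = (f,[v]) \in Z_i$.
\begin{enumerate}
\item[(a)] If $v \in \cN_i$, then $p$ is unstable.
\item[(b)] If $v \notin S$, then $p$ is stable, with stabilizer $\{\pm 1\}$.
\item[(c)] If $p$ is semistable, then it is stable.
\item[(d)] If $p$ is stable, then each element of its stabilizer has square $1$ and acts trivially on the fiber of $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) After translating by $H_i$, the vector $v$ lies in one of the subspaces \eqref{eq:null}. For $\lambda = \epsilon$ we have $\ell(v)=1$, so \eqref{eq:weight} is positive.

(b) For every translate of $v$ and every $\lambda \neq 0$ we have $\ell(v) = -|\lambda|$, so \eqref{eq:weight} is negative. An element that fixes $[v]$ acts on $E$ by a scalar, and the scalars in $H_i$ are $\pm 1$.

(c) If this fails, then there is a closed orbit in $Z_i^{ss}$ with infinite reductive stabilizer. So we may assume that $p$ is semistable and that its stabilizer in $T$ is infinite. The variety $\mathrm{Fl} \times \PP(E^N)$ is covered by $T$-invariant affine spaces whose weights are differences of weights of $E$. Hence the Lie algebra of the stabilizer of $p$ in $T$ is an intersection of hyperplanes of the form $y_j = \pm y_k$ and $y_j=0$. It therefore contains some $\lambda \neq 0$ with entries in $\{0,\pm 1\}$.

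Since $\lambda$ fixes the semistable point $p$, the weight \eqref{eq:weight} is zero. By (a), some invariant quadric is non-zero at the $\lambda$-eigenvector $v$, so $v$ has weight zero. There are three cases.
\begin{itemize}
\item If $\lambda$ has three non-zero entries, then $v=0$, which is absurd.
\item If $\lambda$ has two non-zero entries, then $v \in E_j^N$ for some $j$. This contradicts (a) and property~(3) of $C_i$.
\item If $\lambda$ has one non-zero entry, then \eqref{eq:weight} equals $(7-2a)-(7-2b)$ for some $a \neq b$, which is not zero.
\end{itemize}

(d) Suppose that $\gamma \in H_i$ fixes $p$, with $\gamma v = cv$. Some invariant quadric is non-zero at $v$, so $c = \pm 1$. Since $-1$ acts trivially on $L$, we may assume that $c=1$. As $\gamma$ has finite order, we may also assume that $\gamma \in T$. The subgroup of elements $(t_1,t_2,t_3) \in T$ that fix both $f$ and $v$ is finite, and is defined by equations of the form $t_j = t_k^{\pm 1}$, $t_j^2=1$, and $t_j=1$. The equations of the first kind divide the coordinates into classes whose members agree up to inversion. Finiteness forces each class to satisfy an equation $t^2=1$ or $t=1$. So $\gamma^2=1$. The exponents $7-2a$ are odd, so $\gamma$ acts on the fiber of $L$ by $\det \gamma = 1$.
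\end{proof}

\subsection{A linear presentation}
\label{sec:presentation}

To bring $\cX_i$ into the setting of \S\ref{sec:formula}, identify $\CC^6$ with $E$ and put
\begin{align*}
V' &= \bigoplus_{j=1}^5 \operatorname{Hom}(\CC^j,\CC^{j+1}), & V &= V' \oplus E^N, & Y_i &= V' \times C_i .
\end{align*}
Let
\[
G_i = \big(H_i \times \GL_1 \times \cdots \times \GL_5 \times \CC^\times\big) \big/ \big\langle (-1,\ldots,-1) \big\rangle .
\]
This acts on $V$, with $\CC^\times$ scaling $E^N$. The groups $G_1$ and $G_2$ have the same maximal torus. Its Lie algebra $\mathfrak{t}$ has $19$ coordinates: $y_1,y_2,y_3$ for $T$, the $15$ coordinates $x_{j,a}$ with $1 \leq a \leq j \leq 5$ for the groups $\GL_j$, and $h$ for $\CC^\times$. In these coordinates
\[
\Lambda = \ZZ^{19} \cup \big(\ZZ+\tfrac12\big)^{19}.
\]
The weights of $V$ are the $x_{j+1,b} - x_{j,a}$ with $j \leq 4$, the $\pm y_b - x_{5,a}$, and $N$ copies of each $h \pm y_b$. Each of the $2N$ equations of $Y_i$ has character $2h$. Thus
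\[
\theta = 2Nh - 2\sum_{j,a} x_{j,a}.
\]
The quotient of $Y_i$ by $\GL_1 \times \cdots \times \GL_5 \times \CC^\times$ with respect to $\theta$ is $Z_i$, polarized by $L$. Taking the quotient in stages gives $[Y_i^{ss}/G_i] = \cX_i$.

\begin{proposition} \label{prop:geometry}
The presentation $\cX_i = [Y_i^{ss}/G_i]$ satisfies \textup{(A)--(D)}. The variety $X_i$ is a Gorenstein Fano variety of dimension $4N+5$ with terminal quotient singularities, and its smooth locus is simply connected. The Picard numbers of $X_1$ and $X_2$ are $7$ and $6$ respectively.
\end{proposition}

\begin{proof}
Condition (A) follows from Lemma~\ref{lem:stability}(a)--(c) and the smoothness of $C_i \setminus \cN_i$. The dimension of $X_i$ is $15+(4N-1)-9 = 4N+5$.

By Lemma~\ref{lem:stability}(b) and~(d), a non-trivial element of a stabilizer of $\cX_i$ is an involution whose fixed locus has codimension at least~$6$. Its age is therefore at least $3$, which gives~(B). So $X_i$ is a Fano variety with terminal quotient singularities. By Lemma~\ref{lem:stability}(d), $L$ descends to a line bundle on $X_i$, and so $X_i$ is Gorenstein.

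Condition (C) is clear for $d \in \ZZ^{19}$. For $d \in (\ZZ+\frac12)^{19}$ both terms in $\theta \cdot d$ are odd, because $N$ and $15$ are odd. For (D), suppose that $h \cdot d < 0$. Then for each $b$, at most one of the two weights $h \pm y_b$ is non-negative on $d$. So $V_d \cap E^N$ lies in one of the subspaces \eqref{eq:null}, and $d$ is not effective.

Let $Y_i^\circ \subset Y_i$ be the open set on which all five maps $\CC^j \to \CC^{j+1}$ are injective and $v \notin S$. This is a principal $G_i$-bundle over a smooth open set $X_i^\circ \subset X_i$. The complements of $Y_i^\circ$ and $X_i^\circ$ have codimension at least two. The cone $Y_i$ is factorial and its invertible functions are constant, so
\[
\Cl(X_i) = \Pic(X_i^\circ) = \Pic^{G_i}(Y_i^\circ) = \operatorname{Hom}(G_i,\CC^\times).
\]
This group has rank $7$ for $i=1$ and rank $6$ for $i=2$. Quotient singularities are $\QQ$-factorial, so these ranks are the Picard numbers.

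The cone $C_i$ is contractible. Removing a closed subset of codimension at least three from a local complete intersection does not change its finite \'etale covers~\cite[Expos\'e~X]{SGA2}, so $C_i \setminus S$ has no non-trivial connected finite \'etale cover. The locus of injective maps in $V'$ is simply connected, because its complement has codimension two. So $Y_i^\circ$ has no non-trivial connected finite \'etale cover. Since $G_i$ is connected, the same is true of $X_i^\circ$, and hence of the smooth locus of $X_i$. The smooth locus of a klt Fano variety has finite fundamental group~\cite{Braun}, so this fundamental group is trivial.
\end{proof}

\section{The Quantum Period Does Not Determine the Picard Number}
\label{sec:main}

\begin{theorem} \label{thm:main}
For each odd integer $N \geq 11$ there are Gorenstein Fano varieties $X_1$ and $X_2$ of dimension $4N+5$, with terminal quotient singularities and simply connected smooth loci, such that:
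\begin{enumerate}
\item[(a)] $G_{X_1}(t) = G_{X_2}(t)$;
\item[(b)] $h^0(X_1,-kK_{X_1}) = h^0(X_2,-kK_{X_2})$ for all $k \geq 0$;
\item[(c)] $b_2(X_1) = 7$ and $b_2(X_2) = 6$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take the varieties constructed in \S\ref{sec:construction}. Kawamata--Viehweg vanishing and the exponential sequence show that $b_2(X_i)$ is the Picard number of $X_i$. So Proposition~\ref{prop:geometry} gives everything except (a) and~(b).

For (a), let $\Sigma$ act on $\mathfrak{t}$ through the coordinates $y_b$, fixing $h$ and the $x_{j,a}$. By \S\ref{sec:presentation}, the lattice $\Lambda$, the character $\theta$, and the function $\Phi$ are $\Sigma$-invariant and do not depend on~$i$. Let $\Delta'$ and $2\rho'$ be the product and the sum of the positive roots of $\GL_1 \times \cdots \times \GL_5$, and let $W'$ be the Weyl group of this product. These involve only the $x_{j,a}$. The product of the positive roots of $G_i$ is $\Delta'\Delta_i$, and their sum is $2\rho'+2\rho_i$. The functions $y_1-y_3$ and $y_1+y_2$ take integer values on $\Lambda$, so by \eqref{eq:rho} the number $2\rho_i \cdot d$ is even for all $d \in \Lambda$. The sign in Proposition~\ref{prop:formula} is therefore $(-1)^{2\rho' \cdot d}$ for both groups.

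Fix $k \geq 0$. Take all $d \in \Lambda$ with $\theta \cdot d = k$ that are effective for at least one of the two presentations, and let $D$ be the union of their orbits under $\Sigma \times W'$. This set is finite and is invariant under the Weyl groups of both $G_1$ and $G_2$. Also $\theta \cdot d = k$ and $h \cdot d \geq 0$ for all $d \in D$. So Proposition~\ref{prop:formula} applies to both presentations with this one set $D$. Writing $g_{i,k}$ for the coefficient of $t^k$ in $G_{X_i}(t)$, we obtain
\begin{equation} \label{eq:expansion}
\sum_{d \in D} (-1)^{2\rho' \cdot d}\, \big(\Delta' \Delta_i \Phi\big)(u+d) = g_{i,k}\, \Delta'(u)\Delta_i(u) + \text{terms of higher degree}.
\end{equation}

For cubic forms $P$ and $Q$ in $y_1,y_2,y_3$, define
\[
B(P,Q) = \sum_{d \in D} (-1)^{2\rho' \cdot d}\, \Big[\Delta'(\partial)\, P(\partial) \big(\Delta'\, Q\, \Phi\big)\Big](d).
\]
The group $\Sigma$ acts orthogonally on $\mathfrak{t}$ and preserves $D$, $\rho'$, $\Delta'$, and $\Phi$. So the bilinear form $B$ is $\Sigma$-invariant. Apply $\Delta'(\partial)\Delta_i(\partial)$ to \eqref{eq:expansion} and set $u=0$. Since $\Delta'$ and $\Delta_i$ involve different variables, this gives
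\[
B(\Delta_i,\Delta_i) = g_{i,k}\, (\Delta',\Delta')\, (\Delta_i,\Delta_i).
\]
As $(\Delta',\Delta') > 0$, Lemma~\ref{lem:Schur} shows that $g_{1,k} = g_{2,k}$. This proves~(a).

For (b), recall that $Z_i$ and $C_i$ are normal, and that $H_i/{\pm 1}$ acts freely on a set of stable points whose complement in $Z_i$ has codimension at least two. So
\[
H^0(X_i,-kK_{X_i}) = R_i^{H_i}, \qquad \text{where} \qquad R_i = H^0(\mathrm{Fl},-kK_{\mathrm{Fl}}) \otimes \CC[C_i]_{2Nk}.
\]
The cone $C_i$ is cut out by a regular sequence of $2N$ invariant quadrics. By the Koszul resolution, the character of $R_i$ is the restriction of that of the virtual representation
\[
\sum_{l=0}^{2N} (-1)^l \binom{2N}{l}\, H^0(\mathrm{Fl},-kK_{\mathrm{Fl}}) \otimes \CC[E^N]_{2Nk-2l}
\]
of $\SL(E)$. On $T$ this character is $\Sigma$-invariant and independent of $i$. Lemma~\ref{lem:dimension} now gives~(b).
\end{proof}

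\begin{corollary}
For every $r \geq 1$ there are $r+1$ Gorenstein Fano varieties of dimension $49r$, with terminal quotient singularities and simply connected smooth loci, that have the same quantum period, the same anticanonical Hilbert series, and Picard numbers $6r, 6r+1, \ldots, 7r$.
\end{corollary}

\begin{proof}
Take $N=11$, and consider $X_1^a \times X_2^{r-a}$ for $0 \leq a \leq r$. This has Picard number $6r+a$. Conditions (A)--(D) pass to products of presentations, and the summands in Proposition~\ref{prop:formula} then factorize. So the quantum period of the product is $G_{X_1}^a G_{X_2}^{r-a}$, which is independent of $a$ by Theorem~\ref{thm:main}(a). The Hilbert series is independent of $a$ by Theorem~\ref{thm:main}(b) and the K\"unneth formula.
\end{proof}

\end{document}
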